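# A short proof of global existence and analyticity for the tangential Peskin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong proved that $f_t=Hf\,f_x-f\Lambda f$ has a global weak solution on the circle whenever $f_0>0$ and $f_0,1/f_0\in L^1$. His solution is smooth for positive times, analytic for large times, and converges exponentially to a constant. We give a short, self-contained proof of the full theorem. It rests on two observations. Positivity alone forces $|f_x|\le\pi/t$, and the equation extends to a transport equation whose characteristics rise through the upper half-plane. The proof uses no iteration on level sets, no higher-order energy estimate and no small-data theory. It also gives space-time analyticity at every positive time and the energy equality up to $t=0$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\hat g_n=\frac1{2\pi}\int_{\mathbb T}ge^{-inx}dx$. Write $\bar g$ for the mean of $g$ and $\|g\|_p$ for its $L^p$ norm. The Hilbert transform $H$ has symbol $-i\operatorname{sgn}n$, and $\Lambda=H\partial_x=(-\Delta)^{1/2}$ is given by

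$$
\Lambda g(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{g(x)-g(x-y)}{4\sin^2(y/2)}\,dy
=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g(x)-g(x-y)}{y^2}\,dy .
$$

We put $\|g\|_{\dot H^s}^2=\|\Lambda^sg\|_2^2=2\pi\sum|n|^{2s}|\hat g_n|^2$. The factor $2\pi$ is omitted from the definition displayed in [T], but it is used in the computations there and is needed for the energy identity.

The tangential Peskin problem, introduced in [T], describes a straight elastic string stretching in a planar Stokes flow. It reads

$$
f_t=Hf\,f_x-f\Lambda f,\qquad f(\cdot,0)=f_0. \tag{1}
$$

For smooth positive $f$, this is equivalent to $F_t=(F\,Hf)_x$, where $F=1/f$. Following [T], we call $f$ a *global weak solution* if $f>0$ a.e., $F\in L^\infty([0,\infty);L^1)$, $F\,Hf\in L^1_{\rm loc}(\mathbb T\times[0,\infty))$, and

$$
\int_{\mathbb T}\varphi(\cdot,0)F_0+\int_0^\infty\!\!\int_{\mathbb T}\varphi_tF=\int_0^\infty\!\!\int_{\mathbb T}\varphi_x\,F\,Hf
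\qquad\text{for all }\varphi\in C_c^\infty(\mathbb T\times[0,\infty)). \tag{2}
$$

**Theorem.** *Let $f_0>0$ a.e., with $f_0$ and $F_0=1/f_0$ in $L^1(\mathbb T)$. Put*

$$
E=\|f_0\|_1,\qquad L=\|F_0\|_1,\qquad f_\infty=2\pi/L,\qquad D=E-2\pi f_\infty\ge0 .
$$

*Then (1) has a global weak solution with the following properties.*

**(i) Energy.** *We have $f\in C([0,\infty);L^1)$, and for $0\le t_1\le t_2$,*

$$
\|f(t_2)\|_1+2\int_{t_1}^{t_2}\|f\|_{\dot H^{1/2}}^2\,d\tau=\|f(t_1)\|_1 . \tag{3}
$$

*In particular, $f\in L^\infty([0,\infty);L^1)\cap L^2([0,\infty);\dot H^{1/2})$.*

**(ii) Regularity.** *On $\mathbb T\times(0,\infty)$, $f$ is positive, is real analytic in $(x,t)$, and solves (1) pointwise. The norms $\|f(t)\|_\infty$ and $\|F(t)\|_\infty$ are non-increasing. For all $t>0$,*

$$
\|f_x(t)\|_\infty\le\frac\pi t,\qquad \|F(t)\|_\infty\le\frac L8\exp\Big[\coth\frac{4t}{\pi L}\Big],
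$$

*and $\|f(t)\|_\infty\le2\sqrt{E/t}$ for $0<t\le1/E$. For $0<\alpha<\frac12$, the seminorm $\|f(t)\|_{\dot C^\alpha}$ is integrable on $(0,\infty)$, and*

$$
\int_0^t\|f\|_{\dot C^\alpha}\,d\tau\le C_\alpha(Dt)^{\frac12-\alpha}\qquad(t>0). \tag{4}
$$

**(iii) Conservation.** *We have $\|F(t)\|_1=L$ for all $t\ge0$, and $t\mapsto F(t)/L$ is continuous on $[0,\infty)$ in the Wasserstein distance $W_1$.*

**(iv) Convergence.** *For all integers $j,k\ge0$ and all $t\ge t_0>0$,*

$$
\|\partial_t^j\partial_x^k(f(t)-f_\infty)\|_\infty\le C(j,k,t_0,E,L)\,e^{-f_\infty t}.
$$

**(v) Sharp analytic decay.** *There is $T_*=T_*(E,L)>0$ such that*

$$
\sum_{n\ne0}e^{f_\infty t|n|}\,|\hat f_n(t+T_*)|\le f_\infty\qquad(t\ge0).
$$

### The best previous result

The theorem contains all of Tong's main theorem [T, Theorem 1.1]. Apart from the new slope bound and the $L^1$ continuity at $t=0$, the differences are these.

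- In [T], (3) is only an inequality when $t_1=0$. Equality is obtained under the extra assumption $F_0\in L^p$, $p>1$.
- In [T], the solution is $C^\infty$ for $t>0$ and analytic for $t>T_*$.
- The Hölder estimate in [T] is for $\alpha<\frac15$ and $t\le1/E$, with right side $C_\alpha t^{(1-5\alpha)/2}D^{(1-2\alpha)/2}E^{\alpha/2}L^{2\alpha}$. This follows from (4), because $EL\ge4\pi^2$ gives $t^{3/2}\le E^{-3/2}\le E^{1/2}L^2$.
- In [T], (iv) is stated in $L^2$, with an unspecified exponential rate.
- In [T], (v) has the bound $Cf_\infty$ and a weight $e^{\nu(t)|n|}$ with $\nu(t)\ge\frac12\ln\frac{1+e^{2f_\infty t}}2$. Our $\nu(t)=f_\infty t$ satisfies this inequality.

Tong and Wei [TW] used Tong's result to treat circular strings in the full Peskin problem. See [GHKMZ, §1.1] for a recent account of the field. To my knowledge, the proof in [T] is the only previous one.

### What is new in the proof

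There are two new estimates. Lemma 2 is the slope bound $|f_x|\le\pi/t$. Lemma 4 bounds all Fourier coefficients by following complex characteristics back to the real axis. Together they replace the long parts of [T].

| Conclusion | Argument in [T] | Argument here |
|---|---|---|
| Upper bound for $f$ | Infinite iteration of convex functionals (Lemma 4.2) | One line from Lemma 2 |
| Time-integrable Hölder norm | Three further Lyapunov functionals (§5.1) | Lemma 2 and interpolation |
| Smoothness and convergence | Two coupled hierarchies of Sobolev estimates (§5.2) | Lemma 4 and Leibniz's rule |
| Analyticity and sharp rate | A separate small-data theory (§7) | The same argument |

Several ingredients are due to Tong and are proved again here: the polynomial solutions (Lemma 1), the equation for $f_x$, and the lower bound (Lemma 3). The use of Fejér means, of interpolation for the Hölder norm, and of duality for $W_1$ also follows [T].

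Lemma 2 is in the spirit of the nonlinear maximum principle of Constantin and Vicol [CV]. The difference is that positivity lets us replace their $\|f\|_\infty$ by the local value $f(x)$, which cancels the degenerate diffusion coefficient. Complex characteristics are a familiar tool for $\rho_t+(\rho H\rho)_x=0$, which reduces to the complex Burgers equation [CC, GGL]. Those used here form a flow of Loewner–Kufarev type.

We use only textbook facts, and no result from the cited papers.

## 2. Estimates for polynomial solutions

We use the following standard observation. If $g(x,t)$ is smooth and periodic in $x$, then $G(t)=\max_xg(x,t)$ is locally Lipschitz. At almost every $t$, we have $G'(t)=g_t(x,t)$ for every maximum point $x$. Indeed, $G(\tau)-g(x,\tau)$ is nonnegative and vanishes at $\tau=t$. The same holds for minima. Differential inequalities for extrema are understood almost everywhere.

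**Lemma 1 (polynomial solutions).** *Every positive trigonometric polynomial of degree at most $N$ is the initial value of a smooth positive solution of (1) on $[0,\infty)$, which has degree at most $N$ at all times. Its maximum is non-increasing, its minimum is non-decreasing, $\|F(t)\|_1$ is constant, and (3) holds.*

*Proof.* If $g$ is a real trigonometric polynomial of degree at most $N$, then

$$
Hg\,g_x-g\Lambda g=\sum_{|j|,|l|\le N}(l\operatorname{sgn}j-|l|)\,\hat g_j\hat g_l\,e^{i(j+l)x}.
$$

The terms with $jl>0$ vanish, and all others have $|j+l|\le N$. So (1) is a smooth finite-dimensional ODE on the open set of positive polynomials of degree at most $N$.

At a spatial extremum, $f_t=-f\Lambda f$. This is $\le0$ at a maximum and $\ge0$ at a minimum, which gives the monotonicity. The solution therefore stays in the compact set $\{g:\min f(0)\le g\le\max f(0)\}$ and is global.

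Finally, integrating $F_t=(F\,Hf)_x$ shows that $\int F$ is constant. Integrating (1) gives $\frac d{dt}\int f=-2\int f\Lambda f$, which is (3). ∎

For the rest of this section, $E,L,f_\infty,D$ are the numbers in the theorem, and $f$ is any solution from Lemma 1 with $\|f(0)\|_1\le E$ and $\|F(0)\|_1\le L$. Since $\|f\|_1\|F\|_1\ge4\pi^2$ by Cauchy–Schwarz, we have

$$
\|f(t)\|_1\le E,\qquad\|F(t)\|_1\le L,\qquad\bar f(t)\ge f_\infty,\qquad2\int_0^\infty\|f\|^2_{\dot H^{1/2}}\,d\tau\le D. \tag{5}
$$

No constant below depends on the degree of $f$.

### The slope

**Lemma 2.** *For all $t>0$, $\|f_x(t)\|_\infty\le\pi/t$.*

*Proof.* Let $g=f_x$. When (1) is differentiated, the two terms $f_x\Lambda f$ cancel, leaving

$$
g_t=Hf\,g_x-f\Lambda g.
$$

Let $S(t)=\max g(\cdot,t)$, attained at $x$. Then $S'=-f(x)\Lambda g(x)\le0$. Suppose $S>0$, and for $y\ge0$ put

$$
Q(y)=\int_0^y\big(S-g(x-\eta)\big)\,d\eta=Sy-f(x)+f(x-y).
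$$

The first expression shows that $Q\ge0$. The second shows that $Q(y)\ge Sy-f(x)$, because $f$ is positive. Also $Q=O(y^3)$ at $0$ and $Q=O(y)$ at infinity.

The integrand defining $\Lambda g(x)$ is nonnegative. Discarding $y<0$ and integrating by parts gives

$$
\pi\Lambda g(x)\ge\int_0^\infty\frac{Q'(y)}{y^2}\,dy=2\int_0^\infty\frac{Q(y)}{y^3}\,dy\ge2\int_{f(x)/S}^\infty\frac{Sy-f(x)}{y^3}\,dy=\frac{S^2}{f(x)} .
$$

Hence $S'\le-S^2/\pi$. If $S(t)>0$, then $(1/S)'\ge1/\pi$ on $[0,t]$, so $S(t)\le\pi/t$. The same argument applies to the solution $f(-x,t)$ and bounds $-f_x$. ∎

The lemma has two immediate consequences. First,

$$
\max f^2-\min f^2\le\tfrac12\int_{\mathbb T}|(f^2)_x|=\int_{\mathbb T}f|f_x|\le\frac{\pi E}t .
$$

Since $\min f\le E/2\pi$, we obtain

$$
f(x,t)\le M(t):=\Big(\frac{\pi E}t+\frac{E^2}{4\pi^2}\Big)^{1/2},\qquad\text{and}\quad M(t)\le2\sqrt{E/t}\ \text{ if }t\le1/E. \tag{6}
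$$

Second, for $0<\alpha<\frac12$, interpolation gives

$$
\|f(\tau)\|_{\dot H^{1/2+\alpha}}\le\|f\|_{\dot H^{1/2}}^{1-2\alpha}\|f\|_{\dot H^1}^{2\alpha}\le C\|f\|_{\dot H^{1/2}}^{1-2\alpha}\,\tau^{-2\alpha}.
$$

By Hölder's inequality in time and (5),

$$
\int_0^t\|f\|_{\dot H^{1/2+\alpha}}\,d\tau\le CD^{\frac12-\alpha}\Big(\int_0^t\tau^{-\frac{4\alpha}{1+2\alpha}}\,d\tau\Big)^{\frac12+\alpha}=C_\alpha(Dt)^{\frac12-\alpha}.
$$

Sobolev embedding now gives (4). Taking $\alpha=\frac14$ and using $\|Hf\|_\infty\le\sum_{n\ne0}|\hat f_n|\le C\|f\|_{\dot H^{3/4}}$, we also get

$$
\int_0^t\|F\,Hf\|_1\,d\tau\le CL(Dt)^{1/4}. \tag{7}
$$

### The minimum

**Lemma 3.** *For all $t>0$,*

$$
f(x,t)\ge m(t):=\frac8L\exp\Big[-\coth\frac{4t}{\pi L}\Big].
$$

*Proof.* Write $\min f(\cdot,t)=\frac8Le^{-q(t)}$, so that $q$ is non-increasing. We must show that $q(t)\le\coth\frac{4t}{\pi L}$. We may assume $q(t)>1$, and then $q>1$ on $[0,t]$.

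At a time in this interval, let $x$ be a minimum point, so that $q'=\Lambda f(x)$. Put $\delta=4\arctan e^{-q}$ and $J=\{\delta\le|y|\le\pi\}$. Then

$$
\int_J\frac{dy}{2|\sin(y/2)|}=-2\ln\tan\frac\delta4=2q,\qquad\int_J\frac{dy}{4\sin^2(y/2)}=\cot\frac\delta2=\sinh q\le\frac{e^q}2 .
$$

By Cauchy–Schwarz and $\int_JF(x-y)\,dy\le L$,

$$
-\pi q'\ge\int_J\frac{f(x-y)-f(x)}{4\sin^2(y/2)}\,dy\ge\frac{(2q)^2}L-\frac8Le^{-q}\cdot\frac{e^q}2=\frac4L(q^2-1).
$$

Thus $(\operatorname{arcoth}q)'=q'/(1-q^2)\ge\frac4{\pi L}$. Since $\operatorname{arcoth}q(0)>0$, we get $\operatorname{arcoth}q(t)\ge\frac{4t}{\pi L}$. ∎

### Complex characteristics

**Lemma 4.** *Let $0<s<t$, and put $m=m(s)$, $M=M(s)$, $K=7/(sm)$. Then for all $n\in\mathbb Z$,*

$$
|\hat f_n(t)|\le Me^Ke^{-\rho|n|},\qquad\text{where }\ \rho=\max\{m(t-s),\ f_\infty(t-s)-K\}.
$$

*Proof.* Let

$$
u=f+iHf=\bar f+2\sum_{n\ge1}\hat f_ne^{inx}.
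$$

Then $i(u_xf-uf_x)=Hf\,f_x-f\Lambda f=f_t$. Both $f$ and $u$ are trigonometric polynomials, so this identity extends to all complex $z=x+iy$:

$$
f_t+iu\,f_z=iu_z\,f. \tag{8}
$$

We need two facts about $u(z,\tau)$ for $\tau\ge s$ and $y>0$. First, $\operatorname{Re}u$ is the Poisson integral of $f(\cdot,\tau)$, so $\operatorname{Re}u\ge m$. Second, Lemma 2 and Parseval's identity give $\sum_{n\ge1}n^2|\hat f_n|^2\le\pi^2/(2s^2)$. By Cauchy–Schwarz,

$$
\max\{|u-\bar f|,\,|u_z|\}\le2\sum_{n\ge1}n|\hat f_n|e^{-ny}\le w(y):=\frac{\sqrt2\,\pi}{s\sqrt{e^{2y}-1}} . \tag{9}
$$

This majorant is integrable: $\int_0^\infty w=\pi^2/(\sqrt2\,s)<7/s$.

Fix a real $x$. Solve $\dot z(\tau)=iu(z(\tau),\tau)$ backwards from $z(t)=x+i\rho$. Stop when $z$ reaches the real axis or $\tau$ reaches $s$, and call the stopping time $\sigma$. The curve exists until then because $u$ is bounded on $\{y\ge0\}\times[s,t]$.

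On $[\sigma,t]$, the height $y(\tau)=\operatorname{Im}z(\tau)$ satisfies $\dot y=\operatorname{Re}u\ge m$. Therefore

$$
\int_\sigma^tw(y(\tau))\,d\tau\le\frac1m\int_0^\infty w(y)\,dy\le K. \tag{10}
$$

By (5) and (9), we also have $\dot y\ge f_\infty-w(y)$. Integrating the two lower bounds for $\dot y$ gives

$$
\rho-y(\sigma)\ge\max\{m(t-\sigma),\ f_\infty(t-\sigma)-K\}.
$$

If $\sigma=s$, the right side equals $\rho$, which forces $y(\sigma)=0$. So $z(\sigma)$ is real in either case, and $|f(z(\sigma),\sigma)|\le M$ by (6).

Now integrate (8) along the curve. By (9) and (10),

$$
|f(x+i\rho,t)|\le M\exp\int_\sigma^t|u_z(z(\tau),\tau)|\,d\tau\le Me^K .
$$

The Fourier coefficients of $x\mapsto f(x+i\rho,t)$ are $\hat f_n(t)e^{-n\rho}$. This proves the claim for $n\le0$. The case $n>0$ follows from $|\hat f_n|=|\hat f_{-n}|$. ∎

Given $t_0>0$, apply Lemma 4 with $s=t_0/2$. We obtain positive constants $A=Me^K$, $r=sm$ and $c=f_\infty s+K$, depending only on $t_0,E,L$, such that

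$$
|\hat f_n(t)|\le A\exp\big(-|n|\max\{r,\ f_\infty t-c\}\big)\qquad(t\ge t_0). \tag{11}
$$

This controls all spatial derivatives. Time derivatives follow from the equation, by Cauchy's method of majorants.

**Lemma 5.** *For $t\ge t_0>0$,*

$$
\|\partial_t^j\partial_x^kf(t)\|_\infty\le B^{1+j+k}j!\,k!\quad(j,k\ge0),\qquad
\|\partial_t^j\partial_x^kf(t)\|_\infty\le B_{j,k}\,e^{-f_\infty t}\quad(j+k\ge1),
$$

*where the constants depend only on $t_0,E,L$ and their indices.*

*Proof.* Let $a_{j,k}(t)$ be the norm of $\partial_t^j\partial_x^kf(t)$ in the Wiener algebra, that is, the sum of the moduli of its Fourier coefficients. This norm dominates the supremum norm, is submultiplicative, and is not increased by $H$. Leibniz's rule applied to $f_t=Hf\,f_x-f\,Hf_x$ gives

$$
a_{j+1,k}\le2\sum_{p=0}^j\sum_{l=0}^k\binom jp\binom kl\,a_{p,l}\;a_{j-p,\,k-l+1}. \tag{12}
$$

By (11), $a_{0,k}\le\Phi_0^{(k)}(0)$, where $\Phi_0(y)=A\sum_ne^{(y-r)|n|}$ is analytic near $0$. The implicit function theorem gives a function $\Phi(y,\tau)$, analytic near $(0,0)$, with $\Phi=\Phi_0(y+2\tau\Phi)$. It satisfies $\Phi_\tau=2\Phi\Phi_y$ and $\Phi(\cdot,0)=\Phi_0$.

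The numbers $b_{j,k}=\partial_\tau^j\partial_y^k\Phi(0,0)$ therefore satisfy (12) with equality. By induction on $j$, $a_{j,k}\le b_{j,k}$. Cauchy's estimates for $\Phi$ give the first bound.

For $k\ge1$, (11) also gives

$$
a_{0,k}\le2Ae^{c-f_\infty t}\sum_{n\ge1}n^ke^{-r(n-1)}.
$$

In each term of (12), the factor $a_{p,l}$ is at most $b_{p,l}$, and the last factor carries at least one $x$-derivative. Induction on $j$ thus gives $a_{j,k}\le B_{j,k}e^{-f_\infty t}$ whenever $j+k\ge1$. ∎

## 3. Proof of the theorem

**Construction.** Let $\mathscr F_N$ be the Fejér kernel, normalized to have integral $1$, and let $f_0^N=\mathscr F_N*f_0$. This is a positive trigonometric polynomial with $\|f_0^N\|_1=E$. By Jensen's inequality, $F_0^N:=1/f_0^N\le\mathscr F_N*F_0$, so $\|F_0^N\|_1\le L$.

Since $f_0^N\to f_0$ in $L^1$, we may pass to a subsequence that converges almost everywhere. Dominated convergence then gives

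$$
\|F_0-F_0^N\|_1=2\int(F_0-F_0^N)_+-\int(F_0-F_0^N)\le2\int(F_0-F_0^N)_+\longrightarrow0 .
$$

Let $f^N$ be the solution from Lemma 1 with initial value $f_0^N$, and let $F^N=1/f^N$. All estimates of Section 2 hold uniformly in $N$. By Lemma 5 and the Arzelà–Ascoli theorem, a subsequence converges to a function $f$, locally uniformly on $\mathbb T\times(0,\infty)$ with all derivatives. By Lemma 3 and the continuity of $H$ on $C^\infty(\mathbb T)$, we have $F^N\to F=1/f$ and $Hf^N\to Hf$ in the same sense. Set $f(0)=f_0$.

The limit solves (1) pointwise for $t>0$. It inherits the monotonicity of the extrema, the identity (3) for $t_1>0$, and the bounds in Lemmas 2–5, (6) and (11). It also satisfies (4), (5) and (7), using Fatou's lemma for the time integrals.

**Proof of (ii).** The factorial bounds of Lemma 5 show that $f$ is real analytic on $\mathbb T\times(0,\infty)$. The Hölder seminorm is integrable near $t=0$ by (4), and near infinity by the exponential decay of $\|f_x\|_\infty$. The remaining assertions are among the inherited properties above.

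**Proof of (iii).** Let $\psi$ be a Lipschitz function on $\mathbb T$. Test $F^N_t=(F^NHf^N)_x$ with $\psi$, use (7), and let $N\to\infty$. This gives

$$
\Big|\int_{\mathbb T}\psi\,(F(t)-F_0)\Big|\le CL\,\|\psi'\|_\infty(Dt)^{1/4}. \tag{13}
$$

Taking $\psi=1$ gives $\|F(t)\|_1=L$. By Kantorovich–Rubinstein duality, $W_1(F(t)/L,F_0/L)\le C(Dt)^{1/4}$, which is continuity at $t=0$. Continuity at positive times follows from the smoothness of $F$.

**The weak formulation.** The required integrability follows from (iii) and (7). For a test function $\varphi$ and $\varepsilon>0$, the pointwise equation gives

$$
\int_{\mathbb T}\varphi(\cdot,\varepsilon)F(\varepsilon)+\int_\varepsilon^\infty\!\!\int_{\mathbb T}\varphi_tF=\int_\varepsilon^\infty\!\!\int_{\mathbb T}\varphi_x\,F\,Hf .
$$

As $\varepsilon\to0$, the first term tends to $\int\varphi(\cdot,0)F_0$ by (13), and the other two converge by dominated convergence. This proves (2).

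**Proof of (iv).** For $j+k\ge1$, this is Lemma 5. By (iii), $f_\infty$ is the harmonic mean of $f(t)$, so $f(t)$ takes this value somewhere. Hence $\|f(t)-f_\infty\|_\infty\le\pi\|f_x(t)\|_\infty$, which settles the case $j=k=0$.

**Proof of (v).** Use (11) with $t_0=1$, and choose $T_*=T_*(E,L)\ge1$ so that $e^{f_\infty T_*-c}\ge1+2A/f_\infty$. Then

$$
\sum_{n\ne0}e^{f_\infty t|n|}|\hat f_n(t+T_*)|\le2A\sum_{n\ge1}e^{-n(f_\infty T_*-c)}\le f_\infty .
$$

**Proof of (i).** We already have (3) for $t_1>0$, and $\|f(t_1)\|_1\le E$. Letting $t_1\to0$ gives the energy inequality from time $0$. This completes the proof of Tong's theorem.

To obtain equality, it remains to show that $f(t)\to f_0$ in $L^1$. For a real Lipschitz function $\psi$ and $t\ge0$, put

$$
R_\psi(t)=\int(f(t)-\psi)^2F(t)=\|f(t)\|_1-2\int\psi+\int\psi^2F(t).
$$

By (13) and $\|f(t)\|_1\le E$, we have $\limsup_{t\to0}R_\psi(t)\le R_\psi(0)$. By Cauchy–Schwarz, $\|f(t)-\psi\|_1^2\le LR_\psi(t)$ for all $t\ge0$. Therefore

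$$
\limsup_{t\to0}\|f(t)-f_0\|_1\le2\sqrt{LR_\psi(0)}=2\sqrt L\,\|f_0-\psi\|_{L^2(F_0dx)} .
$$

Now $f_0\in L^2(F_0dx)$, because $\int f_0^2F_0=E$. Lipschitz functions are dense in this space, since $F_0dx$ is a finite Borel measure. The right side can therefore be made arbitrarily small. Hence $f\in C([0,\infty);L^1)$, and (3) holds for $t_1=0$ as well. ∎

**Remark.** For $\lambda,\theta>0$, the function

$$
f(x,t)=\lambda\,\frac{\cosh(\lambda t+\theta)+\cos x}{\sinh(\lambda t+\theta)}
$$

solves (1) and has $f_\infty=\lambda$. It shows that the rate $f_\infty$ in (iv) and (v) cannot be increased. Letting $\theta\to0$ and then $\lambda\to0$ shows that the order $1/t$ in Lemma 2 is optimal.

## References

[CC] A. Castro and D. Córdoba, *Global existence, singularities and ill-posedness for a nonlocal flux*, Adv. Math. 219 (2008), 1916–1936.

[CV] P. Constantin and V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321; arXiv:1110.0179.

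[GGL] Y. Gao, Y. Gao and J.-G. Liu, *Large time behavior, bi-Hamiltonian structure and kinetic formulation for complex Burgers equation*, arXiv:1812.09699.

[GHKMZ] E. García-Juárez, S. V. Haziot, P.-C. Kuo, Y. Mori and H. Zhou, *On the global asymptotic stability for the 3D Peskin problem at critical regularity*, arXiv:2607.11731.

[T] J. Tong, *Global solutions to the tangential Peskin problem in 2-D*, Nonlinearity 37 (2024); arXiv:2205.14723. Numbering refers to the arXiv version.

[TW] J. Tong and D. Wei, *Geometric properties of the 2-D Peskin problem*, Ann. PDE 10 (2024); arXiv:2304.09556.
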